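\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\HW}{HW}

\begin{document}

\title[The zeta function modulo $q$]{Generalized Hasse-Witt matrices\\
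and the zeta function modulo $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber used a generalized Hasse-Witt matrix to compute
modulo $p$ the zeta function of a hypersurface of degree $d$ in $\PP^n$
over $\F_q$, normalized by the Ax-Katz power $q^\mu$. We place their matrix
in a sequence of integral matrices, independent of $p$, that gives the
normalized zeta function modulo $q$ and determines exactly all reciprocal
zeros and poles not divisible by $q^{\mu+1}$. This holds for every prime and
every system of homogeneous equations, with no smoothness or ordinarity
hypothesis. We remove the hypothesis $d\nmid n$ from their statement about
the poles of a hypersurface: the only exceptions are cones. We also prove
that their matrix represents Katz's higher Hasse-Witt operation, as they
expected.
\end{abstract}
\maketitle

\section{Introduction}

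Fix a finite field $\F_q$ of characteristic $p$, with $q=p^a$, and an integer
$n\geq1$. Let $f_1,\dots,f_r\in\F_q[x_0,\dots,x_n]$ be homogeneous of positive
degrees $d_1,\dots,d_r$, and assume that $d=\max_k d_k\geq2$. Put
$z=(z_0,\dots,z_{n+r})=(x_0,\dots,x_n,y_1,\dots,y_r)$ and
\[ F(z)=\sum_{k=1}^r y_kf_k(x)=\sum_{j=1}^N\lambda_jz^{\ba_j}. \]
Let $X_\lambda\subseteq\PP^n$ be the zero scheme of the $f_k$ and put
$e=\max(n-r,0)$. Its zeta function has the form
\begin{equation}\label{zeta}
Z(X_\lambda/\F_q,t)=
\frac{P_\lambda(t)^{(-1)^{n-r+1}}}{(1-t)(1-qt)\cdots(1-q^et)},
\qquad P_\lambda(t)=\frac{Q_\lambda(t)}{R_\lambda(t)},
\end{equation}
with coprime $Q_\lambda,R_\lambda\in1+t\Z[t]$. If
\[ \mu=\max\bigg(0,\bigg\lceil\frac{n+1-d_1-\cdots-d_r}{d}\bigg\rceil\bigg), \]
then $Q_\lambda(q^{-\mu}t)$ and $R_\lambda(q^{-\mu}t)$ still lie in $1+t\Z[t]$,
by the theorem of Ax \cite{Ax} and Katz \cite{K1}.

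For hypersurfaces ($r=1$, $\mu=\lfloor n/d\rfloor$), Adolphson and Sperber
\cite[Theorem~1.4]{AS1} found a matrix $\bar A(\Lambda)$ such that, if
$d\nmid n$, then $R_\lambda(q^{-\mu}t)\equiv1\pmod q$ and
\begin{equation}\label{old}
Q_\lambda(q^{-\mu}t)\equiv
\det\big(1-t\bar A(\lambda^{p^{a-1}})\cdots\bar A(\lambda)\big)\pmod p.
\end{equation}
This congruence sees only the reciprocal roots of $Q_\lambda$ with
$\ord_q=\mu$, and only their first $p$-adic digit. We shall replace it by a
stronger relation. For $G,H\in1+t\Z_p[[t]]$, write
\[ G\sim H\quad\text{if}\quad G/H\in1+qt\,\Z_p[[qt]]. \]
This implies $G\equiv H\pmod q$. If $G$ and $H$ are meromorphic on the disk
$|qt|<1$, it also implies that they have the same zeros and poles there.

Let $\N$ be the set of nonnegative integers, let $S=\{0,\dots,n+r\}$, and put
\[ \cM=\bigg\{u\in\N^S\;\bigg|\;\sum_{i=0}^nu_i=\sum_{k=1}^rd_ku_{n+k}\bigg\}. \]
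The {\it weight\/} of $u$ is $|u|=u_{n+1}+\dots+u_{n+r}$, so each $\ba_j$ is an
element of $\cM$ of weight $1$. For $I\subseteq S$ put
$U^I=\{u\in\cM\mid u_i>0\text{ for }i\in I\}$. Let $\kappa_I$ be the least
weight of an element of $U^I$, and let $U^I_{\min}$ be the finite set of
elements of that weight. Then $\kappa:=\kappa_S$ equals $r+\mu$. For $m\geq1$
define a matrix $B^I_m(\Lambda)$, indexed by $u,v\in U^I_{\min}$, by
\begin{equation}\label{defB}
B^I_m(\Lambda)_{uv}=\sum_{\substack{\nu\in\N^N\\ \nu\cdot\ba=mu-v}}
\frac{(m-1)!^{\kappa_I}}{\nu_1!\cdots\nu_N!}\,
\Lambda_1^{\nu_1}\cdots\Lambda_N^{\nu_N},
\end{equation}
where $\nu\cdot\ba=\sum_j\nu_j\ba_j$. These matrices do not depend on $p$, and
$B^I_1=1$.

\begin{lemma}\label{integral}
The entries of $B^I_m(\Lambda)$ lie in $\Z[\Lambda]$.
\end{lemma}

When $r=1$, the matrix $\bar A$ of \eqref{old} is the reduction of $B^S_p$
modulo $p$, by Wilson's theorem. Define matrices $C^I_1=B^I_p,C^I_2,\dots$
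over $\Z[\Lambda]$ recursively by
\begin{equation}\label{defC}
B^I_{p^s}(\Lambda)=\sum_{k=1}^sB^I_{p^{s-k}}(\Lambda^{p^k})\,C^I_k(\Lambda)
\qquad(s\geq1).
\end{equation}

\begin{proposition}\label{congr}
One has $C^I_s\equiv0\pmod{p^{s-1}}$. Furthermore, if $Y^m$ denotes the column
$(Y_u^m)_{u\in U^I_{\min}}$, then
$\ell(\Lambda,Y)=\sum_{m\geq1}{}^tB^I_m(\Lambda)Y^m/m$ is the logarithm of a
formal group law over $\Z[\Lambda]$.
\end{proposition}

Let $\hat\lambda$ be the Teichm\"uller lifting of $\lambda$. We form the
determinant of an $a\times a$ array of blocks:
\begin{equation}\label{defD}
D^I_\lambda(t)=\det\bigg(1-\bigg[\sum_{\substack{s\geq1\\ s\equiv i-j\bmod a}}
C^I_s(\hat\lambda^{p^j})\,t^{s/a}\bigg]_{i,j\in\Z/a\Z}\bigg).
\end{equation}
It lies in $1+t\Z_p[[t]]$ (see Section 3), and it converges for $|qt|<1$ by
Proposition~\ref{congr}. Modulo $p^s$ only $C^I_1,\dots,C^I_s$ contribute. Thus
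modulo $q$ it is a polynomial computed from $B^I_p,B^I_{p^2},\dots,B^I_q$, and
for $r=1$ the reduction of $D^S_\lambda$ modulo $p$ is the right-hand side
of~\eqref{old}.

Put $c(I)=\#(S\setminus I)$, and call $I$ {\it extremal\/} if
$\kappa_I+c(I)=\kappa$. The next two theorems are the main results.

\begin{theorem}\label{main}
For every prime $p$ and every $\lambda\in\F_q^N$,
\[ P_\lambda(q^{-\mu}t)\sim
\prod_{I\ \mathrm{extremal}}D^I_\lambda(t)^{(-1)^{c(I)}}. \]
\end{theorem}

For a hypersurface we can separate numerator from denominator in all cases. We
call $X_\lambda$ a {\it cone\/} if its equation omits a variable after a linear
change of coordinates over $\F_q$.

\begin{theorem}\label{hyp}
Suppose that $r=1$.

{\rm(a)} If $d\nmid n$, then $R_\lambda(q^{-\mu}t)\sim1$ and
$Q_\lambda(q^{-\mu}t)\sim D^S_\lambda(t)$.

{\rm(b)} If $d\mid n$ and $X_\lambda$ is not a cone, then
$R_\lambda(q^{-\mu}t)\sim1$ and
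\[ Q_\lambda(q^{-\mu}t)\sim
D^S_\lambda(t)\Big/\prod_{i=0}^nD_\lambda^{S\setminus\{i\}}(t). \]

{\rm(c)} If $d\mid n$ and $X_\lambda$ is a cone over $X'\subseteq\PP^{n-1}$,
then $Q_\lambda(q^{-\mu}t)\sim1$ and $R_\lambda(q^{-\mu}t)\sim D'(t)$, where
$D'$ is the series attached to $X'$ in part {\rm(a)}.
\end{theorem}

The disk $|qt|<1$ cannot be enlarged. For the curve $x_0x_1x_2=0$ one has
$D^S_\lambda(t)=1-t$ and $P_\lambda(t)=(1-t)/(1-qt)^2$. When $B^I_p(\lambda)$
is invertible, the determinant can be put in the shape of \eqref{old}.

\begin{corollary}\label{unit}
If $\det B^I_p(\lambda)\neq0$, then the limit
$\cU(\Lambda)=\lim_sB^I_{p^{s-1}}(\Lambda^p)^{-1}B^I_{p^s}(\Lambda)$ exists at
each point $\hat\lambda^{p^j}$, and
\[ D^I_\lambda(t)\sim
\det\big(1-t\,\cU(\hat\lambda^{p^{a-1}})\cdots\cU(\hat\lambda)\big). \]
\end{corollary}

Now let $X=X_\lambda$ be a smooth complete intersection of dimension
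$e=n-r\geq1$. Assume $2\mu\leq e$; this excludes only odd-dimensional quadrics,
which have no middle cohomology. The Hodge spectral sequence degenerates
\cite[Th\'eor\`eme~1.5]{De}, hence so does the conjugate one, and
$H^{e-i}(X,\Omega^i_X)=0$ unless $\mu\leq i\leq e-\mu$ (see Lemma~\ref{jac}).
The first nontrivial higher Hasse-Witt operation of Katz
\cite[Section~2.3.4]{K2} is the $p$-linear composite
\begin{multline*}
\HW:H^{e-\mu}(X,\Omega_X^\mu)\xrightarrow{\ \sim\ }
H^{e-\mu}(X,\cH^\mu(\Omega_X^\bullet))\\
\hookrightarrow H^e_{\rm dR}(X)\twoheadrightarrow H^{e-\mu}(X,\Omega_X^\mu),
\end{multline*}
whose first arrow is the inverse Cartier isomorphism. The Introduction of
\cite{AS1} leaves open whether $\bar A(\lambda)$ represents this operation. We
show that it does. Let $\langle\ ,\ \rangle$ denote Serre duality.

\begin{theorem}\label{katz}
There are classes $\omega_u\in H^\mu(X,\Omega_X^{e-\mu})$, $u\in U^S_{\min}$,
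such that for all $c\in H^{e-\mu}(X,\Omega_X^\mu)$
\[ \langle\HW(c),\omega_v\rangle=
\sum_u\langle c,\omega_u\rangle^p\,B^S_p(\lambda)_{uv}. \]
If $2\mu<e$ they span $H^\mu(X,\Omega_X^{e-\mu})$. If $2\mu=e$ they span a
hyperplane orthogonal to the $\mu$-th power of the hyperplane class. If $r=1$
and $d\nmid n$ they are linearly independent; if also $d\geq3$, they form a
basis and $\bar A(\lambda)$ is the matrix of $\HW$ in the dual basis.
\end{theorem}

We compare these results with earlier work. When $\mu=0$, the entries of
$B^S_m$ are coefficients of $(f_1\cdots f_r)^{m-1}$. Stienstra \cite{St1,St2}
used such matrices to describe Artin-Mazur formal groups and to obtain
congruences for $L$-functions, and Berthelot, Bloch, and Esnault \cite{BBE}
identified the part of slope $<1$ of rigid cohomology with Witt vector
cohomology. For the coefficients of powers of a polynomial,
Proposition~\ref{congr} and the existence of the limit $\cU$ are due to
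Vlasenko \cite{V}, from whom we take the recursion \eqref{defC}. The
corresponding unit-root formulas are in \cite{BV1,AS3}. For $\mu>0$ the
projective varieties considered here have no primitive cohomology of slope
$<1$. A formula for the root of slope $\mu$ is given in \cite{AS2} when
$d\mid n+1$ and the Hasse invariant is nonzero. Beukers and Vlasenko \cite{BV3}
treat higher levels $k<p$ under invertibility hypotheses. Blache \cite{Bl}
gives a first-digit congruence for arbitrary exponential sums on affine space.
The bounds of Wan \cite{W}, Esnault-Wan \cite{EW}, and Wan-Zhang \cite{WZ}
contain the assertion about $R_\lambda$ in Theorem~\ref{hyp}(a), but when
$d\mid n$ they give for its reciprocal roots only divisibility by $q^\mu$.

Sections 2 and 3 are elementary and contain the proofs of
Lemma~\ref{integral} and Proposition~\ref{congr}. Theorem~\ref{main} is proved
in Sections 4 and 5, starting from Dwork's theory in the form used in
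\cite[Section~3]{AS1}. Section 6 proves Theorem~\ref{hyp}. It also gives a
criterion for the absence of poles when $r>1$, though in that case we do not
classify the exceptions. Section 7 proves Theorem~\ref{katz}.

\section{Proof of Lemma \ref{integral}}

In Section 6 we shall need to give the variable $x_0$ a degree $\delta$ with
$1\leq\delta\leq d$. We allow this throughout Sections 2--6: the $f_k$ are then
weighted homogeneous, and $u_0$ is replaced by $\delta u_0$ in the equation
defining $\cM$. Statements about $X_\lambda$ and $P_\lambda$ always refer to
$\delta=1$.

Lemma~\ref{integral} is contained in the next result, which verifies Landau's
criterion for a factorial ratio. For the link between that criterion and
interior lattice points, compare \cite{AS4}; the case $l=m=p$ is the argument
of \cite[Lemma~2.1]{AS1}. Write $\nu!=\nu_1!\cdots\nu_N!$.

\begin{lemma}\label{landau}
If $u\in U^I_{\min}$, $v\in U^I$, $m\geq1$, and $\nu\cdot\ba=mu-v$, then
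\[ \sum_{j=1}^N\lfloor\nu_j/l\rfloor\leq\kappa_I\lfloor(m-1)/l\rfloor
\quad\text{for all integers $l\geq1$.} \]
In particular, $\nu_j<m$ for all $j$, and $\nu!$ divides $(m-1)!^{\kappa_I}$.
\end{lemma}

\begin{proof}
The integral vector $w=\lceil m/l\rceil u-\sum_j\lfloor\nu_j/l\rfloor\ba_j$
satisfies the equation defining $\cM$, and $w\geq v/l$ in each coordinate.
Hence $w\in U^I$ and $|w|\geq\kappa_I$. This is the stated inequality, since
$\lceil m/l\rceil-1=\lfloor(m-1)/l\rfloor$. Taking $l=m$ gives $\nu_j<m$.
Summing over the powers $l$ of each prime gives the divisibility.
\end{proof}

\begin{lemma}\label{extremal}
One has $\kappa_I+c(I)\geq\kappa$, and a set containing an extremal set is
extremal. If $r=\delta=1$, the extremal sets are $S$ and, when $d\mid n$, the
sets $S\setminus\{i\}$ for $0\leq i\leq n$.
\end{lemma}

\begin{proof}
Each coordinate is positive on some element of $\cM$ of weight $1$, so
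$\kappa_{I\cup\{i\}}\leq\kappa_I+1$. This gives the first sentence. Let
$r=\delta=1$. The set $S\setminus\{n+1\}$ is not extremal, because
$U^{S\setminus\{n+1\}}=U^S$. If $n+1\in I$, then
$\kappa_I=\max(1,\lceil(n+1-c(I))/d\rceil)$. For $c(I)=1$ this equals
$\kappa-1$ exactly when $d\mid n$, and for $c(I)=2$ it is at least $\kappa-1$.
\end{proof}

\section{Congruences for the matrices $B_m^I$}

We fix $I$ and omit it from the names of matrices. The idea is to enlarge the
family of sums \eqref{defB} until it is stable under removing the last base-$p$
digit of $\nu$. For $v\in U^I$ put
\[ H_v=\Big\{(\nu,m)\in\N^N\times\Z_{>0}\;\Big|\;
\sum_j\nu_j=\kappa_Im-|v|\Big\}. \]
A function $g:H_v\to\Z_p$ is {\it Lipschitz\/} if, for every $s$, its value
modulo $p^s$ depends only on $(\nu,m)$ modulo $p^s$. It is {\it contracting\/}
if, for every $s\geq0$, its value modulo $p^{s+1}$ depends only on $(\nu,m)$
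modulo $p^s$. A contracting function is congruent modulo $p$ to a constant $c$,
and then $(g-c)/p$ is Lipschitz.

\begin{lemma}\label{balance}
Suppose that $G:\N\to\Z_p^\times$ satisfies
$G(i+p^s)\equiv G(i)G(p^s)\pmod{p^{s'}}$ for all $i$. Then on $H_v$ the value
of $G(m-1)^{-\kappa_I}\prod_jG(\nu_j)$ modulo $p^{s'}$ depends only on
$(\nu,m)$ modulo $p^s$.
\end{lemma}

\begin{proof}
Adding $p^s(\nu^*,m^*)$ to $(\nu,m)$ multiplies this value by $G(p^s)$ to the
power $\sum_j\nu^*_j-\kappa_Im^*$. The exponent vanishes if both points lie
in~$H_v$.
\end{proof}

For Lipschitz $g$ define a column vector, indexed by $u\in U^I_{\min}$, by
\[ \Sigma_m(v,g)_u=\sum_{\nu\cdot\ba=mu-v}
g(\nu,m)\frac{(m-1)!^{\kappa_I}}{\nu!}\Lambda^\nu. \]
Its entries lie in $\Z_p[\Lambda]$ by Lemma~\ref{landau}. If $v\in U^I_{\min}$,
then $\Sigma_m(v,1)$ is column $v$ of $B_m$.

\begin{proposition}\label{digits}
Given $v$ and $g$, there are columns $b_1,b_2,\dots$ over $\Z_p[\Lambda]$ such
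that for all $m\geq1$ and $s\geq0$
\[ \Sigma_{p^sm}(v,g)\equiv
\sum_{k=1}^sp^{k-1}B_{p^{s-k}m}(\Lambda^{p^k})\,b_k\pmod{p^s}. \]
\end{proposition}

\begin{proof}
In the sum defining $\Sigma_{pm}(v,g)_u$ write $\nu=p\nu'+\nu''$ with
$0\leq\nu''_j<p$. The condition $\nu\cdot\ba=pmu-v$ says that
$w=(v+\nu''\cdot\ba)/p$ is integral, hence lies in $U^I$, and that
$\nu'\cdot\ba=mu-w$. Let $G(i)$ be the product of the positive integers
$\leq i$ that are prime to $p$, so that
$i!=p^{\lfloor i/p\rfloor}\lfloor i/p\rfloor!\,G(i)$. Since
$\sum_j\nu'_j=\kappa_Im-|w|$, we get
\[ \Sigma_{pm}(v,g)=\sum_{\nu''}p^{|w|-\kappa_I}\Lambda^{\nu''}
\Sigma_m(w,g_{\nu''})(\Lambda^p), \]
where the sum is over those $\nu''$ for which $w$ is integral and
\[ g_{\nu''}(\nu',m)=g(\nu,pm)\frac{G(pm-1)^{\kappa_I}}{\prod_jG(\nu_j)}. \]
Lemma~\ref{balance} applies to $G$ with $s'=s$. So $g_{\nu''}$ is a Lipschitz
function on $H_v$ composed with the map $(\nu',m)\mapsto(p\nu'+\nu'',pm)$ from
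$H_w$ to $H_v$. It is therefore contracting, that is, a constant plus $p$ times
a Lipschitz function. Moreover, $|w|>\kappa_I$ unless $w\in U^I_{\min}$. This
proves the case $s=1$ of an identity
\[ \Sigma_{p^sm}(v,g)=\sum_{k=1}^sp^{k-1}B_{p^{s-k}m}(\Lambda^{p^k})\,b_k
+p^s\sum_ic_i\,\Sigma_m(w_i,g_i)(\Lambda^{p^s}), \]
in which the last sum is finite, $c_i\in\Z_p[\Lambda]$, the $g_i$ are
Lipschitz, and $b_k,c_i,w_i,g_i$ do not depend on $m$. To pass from $s$ to
$s+1$, replace $m$ by $pm$ and apply the case $s=1$ to each
$\Sigma_{pm}(w_i,g_i)$. This leaves $b_1,\dots,b_s$ unchanged.
\end{proof}

Consider the ring of series ${\mathbf X}=\sum_{s\geq0}T^sX_s(\Lambda)$, where
the $X_s$ are square matrices over $\Z_p[\Lambda]$ indexed by $U^I_{\min}$,
with the rule $X(\Lambda)T=TX(\Lambda^p)$. Let $\cO$ be the subring defined by
$X_s\equiv0\pmod{p^s}$ for all $s$. Its elements with constant term $1$ form
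the group $1+pT\cO$. Equation~\eqref{defC} says that
\[ \bB:=\sum_{s\geq0}T^sB_{p^s}\quad\text{has inverse}\quad
1-\sum_{s\geq1}T^sC_s. \]
Given Lipschitz functions $g_v$ for $v\in U^I_{\min}$, let $\bB[g]$ be the
series whose coefficient of $T^s$ has columns $\Sigma_{p^s}(v,g_v)$.
Proposition~\ref{digits} with $m=1$ gives
\begin{equation}\label{BXY}
\bB[g]=\bB T{\mathbf X}+{\mathbf Y}\quad
\text{with ${\mathbf X},{\mathbf Y}\in\cO$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{congr}]
Take all $g_v=1$. Then $\bB(1-T{\mathbf X})={\mathbf Y}\in1+pT\cO$, so
\begin{equation}\label{Binv}
\bB^{-1}=(1-T{\mathbf X}){\mathbf Y}^{-1}\in1+T\cO.
\end{equation}
This is the first assertion. For the second we argue as in
\cite[Section~4]{V}. Assemble the columns $b_k$ belonging to the pairs $(v,1)$
into matrices, again called $b_k$. Proposition~\ref{digits} shows that
\[ \ell(\Lambda,Y)-\frac1p\sum_{k\geq1}{}^tb_k\,\ell(\Lambda^{p^k},Y^{p^k}) \]
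has coefficients in $\Z_p[\Lambda]$. By Hazewinkel's functional equation lemma
\cite[Section~10.2]{Ha}, so does $\ell^{-1}(\ell(Y)+\ell(Y'))$. This group law
is defined over $\Q[\Lambda]$, and $p$ is arbitrary.
\end{proof}

\begin{corollary}\label{perturb}
Suppose that the $g_v$ are contracting and $\equiv1\pmod p$, and that $\bB[g]$
has constant term $1$. Then $\bB^{-1}\bB[g]\in1+pT\cO$.
\end{corollary}

\begin{proof}
Applying \eqref{BXY} to the functions $(g_v-1)/p$ gives
$\bB^{-1}\bB[g]=1+pT{\mathbf X}+p\bB^{-1}{\mathbf Y}$. This lies in $\cO$ by
\eqref{Binv}, and its constant term is~$1$.
\end{proof}

To a series ${\mathbf X}$ associate the block matrix
\[ {\mathbf X}_\lambda=\bigg[\sum_{s\equiv i-j\bmod a}
X_s(\hat\lambda^{p^j})\,t^{s/a}\bigg]_{i,j\in\Z/a\Z}. \]
Since $\hat\lambda^q=\hat\lambda$, this is a ring homomorphism. Put
$\cN_\lambda({\mathbf X})=\det{\mathbf X}_\lambda$. Each term in the expansion
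of this determinant involves only integral powers of $t$. The Frobenius
automorphism $\sigma$ of $W=W(\F_q)$ permutes the blocks cyclically, so
$\cN_\lambda({\mathbf X})\in\Z_p[[t]]$. We have
$D^I_\lambda=\cN_\lambda(\bB)^{-1}$ and
\begin{gather}
\cN_\lambda(1-TX)=
\det\big(1-tX(\hat\lambda^{p^{a-1}})\cdots X(\hat\lambda)\big),\label{N1}\\
\cN_\lambda({\mathbf X})\sim1\quad\text{for ${\mathbf X}\in1+pT\cO$.}\label{N2}
\end{gather}
The first is the usual formula for a cyclic block determinant. The second holds
because the entries of ${\mathbf X}_\lambda$ then lie in $W[[pt^{1/a}]]$.

\begin{proof}[Proof of Corollary \ref{unit}]
The convergence argument is that of \cite[Theorem~1]{V}. Work over the $p$-adic
completion of $\Z_p[\Lambda,1/\det B_p]$, where \eqref{N1} and \eqref{N2}
remain valid. We have
$B_{p^s}(\Lambda)\equiv B_{p^{s-1}}(\Lambda^p)B_p(\Lambda)\pmod p$, so all
$B_{p^s}$ are invertible. For
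$\cU_s=B_{p^{s-1}}(\Lambda^p)^{-1}B_{p^s}(\Lambda)$, Equation~\eqref{defC}
becomes
\[ \cU_s=\sum_{k=1}^s\cU_{s-1}(\Lambda^p)^{-1}\cdots
\cU_{s-k+1}(\Lambda^{p^{k-1}})^{-1}C_k. \]
We claim that $\cU_{s+1}\equiv\cU_s\pmod{p^s}$. By induction, the factors
preceding $C_k$ in $\cU_{s+1}$ and in $\cU_s$ agree modulo $p^{s-k+1}$ for
$k\leq s$. The claim follows, since $p^{k-1}$ divides $C_k$ for all $k$. Thus
$\cU$ exists and $\bB(1-T\cU)\in1+pT\cO$. Now apply $\cN_\lambda$.
\end{proof}

\section{The zeta function}

Let $\AH(t)=\exp(\sum_{i\geq0}t^{p^i}/p^i)\in\Z_p[[t]]$. Choose $\gamma$ with
$\sum_i\gamma^{p^i}/p^i=0$ and $\ord_p\gamma=1/(p-1)$. Then
$\varpi=\gamma^{p-1}$ lies in $p\Z_p^\times$, because it is the unique zero of
valuation $1$ of $\sum_it^{(p^i-1)/(p-1)}/p^i$. We use Dwork's splitting
function $\theta(t)=\AH(\gamma t)$ \cite[Section~4]{Dw}: the value $\theta(1)$
is a primitive $p$-th root of unity, and
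$\prod_{i<s}\theta(\hat c^{p^i})=\theta(1)^{\Tr c}$ for $c\in\F_{p^s}$. Write
\begin{gather*}
E=\prod_{j=1}^N\AH(\Lambda_jz^{\ba_j})=\sum_{w\in\cM}E_w(\Lambda)z^w,\\
\Theta_s=\prod_{i=0}^{s-1}\prod_{j=1}^N
\theta\big((\Lambda_jz^{\ba_j})^{p^i}\big)=\sum_{w\in\cM}\Theta_{s,w}(\Lambda)z^w.
\end{gather*}
Define infinite matrices, indexed by $u,v\in U^I$, by
\[ M^I(\Lambda)_{uv}=p^{-\kappa_I}\varpi^{|u|}E_{pu-v}(\Lambda),\qquad
M^I_s(\Lambda)=M^I(\Lambda^{p^{s-1}})\cdots M^I(\Lambda). \]
Row $u$ of $M^I$ has finitely many nonzero entries and is divisible by
$p^{|u|-\kappa_I}$. As in \cite[Equation~(3.17)]{AS1}, the decompositions
$p^su-v=\sum_{i<s}p^ic_i$ with $c_i\in\cM$ correspond to the chains
$v=w_0,w_1,\dots,w_s=u$ in $U^I$ with $pw_{i+1}-w_i=c_i\in\cM$. Hence
\begin{equation}\label{Ms}
M^I_s(\Lambda)_{uv}=p^{-s\kappa_I}\gamma^{|v|-|u|}\Theta_{s,p^su-v}(\Lambda).
\end{equation}

Let $n_k$ be the number of common zeros of $f_1,\dots,f_r$ in
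$\F_{q^k}^{n+1}$. The sum of $\theta(1)^{\Tr F(z)}$ over $\F_{q^k}^S$ equals
$q^{kr}n_k$. It is also the sum of the values of $\Theta_{ak}$ at
$\Lambda=\hat\lambda$ over all Teichm\"uller points $z$. In that sum a monomial
contributes only if its exponent is $(q^k-1)u$ with $u\in\cM$, and then with
multiplicity
\[ \prod_{u_i>0}(q^k-1)\prod_{u_i=0}q^k
=\sum_{I:\ u\in U^I}(-1)^{\#I}q^{kc(I)}. \]
By \eqref{Ms} we obtain Dwork's trace formula
\[ q^{kr}n_k=\sum_{I\subseteq S}(-1)^{\#I}q^{k(\kappa_I+c(I))}
\Tr\big(M^I_a(\hat\lambda)^k\big). \]
Equivalently,
\begin{equation}\label{L}
\begin{split}
\cL(t)&:=\exp\bigg((-1)^{n+r}\sum_{k\geq1}q^{k(r-\kappa)}n_k\frac{t^k}{k}\bigg)\\
&=\prod_{I\subseteq S}
\det\big(1-q^{\kappa_I+c(I)-\kappa}tM^I_a(\hat\lambda)\big)^{(-1)^{c(I)}}.
\end{split}
\end{equation}
When $\delta=1$ we have $n_k=1+(q^k-1)\#X_\lambda(\F_{q^k})$, so \eqref{zeta}
gives
\begin{equation}\label{LP}
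\cL(t)=(1-q^{e+1-\mu}t)^{\pm1}
\frac{P_\lambda(q^{-\mu}t)}{P_\lambda(q^{1-\mu}t)}\sim P_\lambda(q^{-\mu}t).
\end{equation}
Here we used $\mu\leq e$ and the Ax-Katz theorem.

Let $B'_s$ be the submatrix of $M^I_s$ indexed by $U^I_{\min}$, and put
$\bB'=\sum_{s\geq0}T^sB'_s$, with $B'_0=1$.

\begin{proposition}\label{schur}
One has $\det(1-tM^I_a(\hat\lambda))\sim\cN_\lambda(\bB')^{-1}$.
\end{proposition}

\begin{proof}
Let $M'$ be the submatrix of $M^I$ indexed by $U^I\setminus U^I_{\min}$. Since
$(1-TM^I)^{-1}=\sum_sT^sM^I_s$, the matrix $\bB'_\lambda$ is a principal
submatrix of the inverse of $(1-TM^I)_\lambda$. Jacobi's formula for a minor of
an inverse gives
\[ \cN_\lambda(1-TM^I)\,\cN_\lambda(\bB')=\cN_\lambda(1-TM'). \]
The formula applies to these infinite matrices because, modulo any power of
$p$, the matrix $M^I$ has only finitely many nonzero entries. As $p$ divides
$M'$, the result follows from \eqref{N1} and \eqref{N2}.
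\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to replace $\bB'$ by $\bB$. Put
\begin{equation}\label{eta}
\eta(t)=\prod_{i\geq0}\theta\big((t/\gamma)^{p^i}\big)
=\exp\bigg(\sum_{k\geq0}\epsilon_k\frac{t^{p^k}}{p^k}\bigg)
=\sum_{i\geq0}h(i)\frac{t^i}{i!}.
\end{equation}
Here
\[ \epsilon_k=\frac{p^k}{\gamma^{p^k}}\sum_{i\leq k}\frac{\gamma^{p^i}}{p^i}
=-\frac{p^k}{\gamma^{p^k}}\sum_{i>k}\frac{\gamma^{p^i}}{p^i}\in\Q_p, \]
so $\epsilon_0=1$ and $\ord_p\epsilon_k\geq p^k-1$. Put
\[ \rho_s=\gamma^{p^s-1}h(p^s-1)/(p^s)!. \]
Let $u,v\in U^I_{\min}$. By Lemma~\ref{landau}, only exponents $\nu_j<p^s$ occur
in $\Theta_{s,p^su-v}$. In degrees below $p^s$ the series
$\prod_{i<s}\theta(t^{p^i})$ agrees with $\eta(\gamma t)$. So \eqref{Ms}
becomes
\begin{equation}\label{Bprime}
(B'_s)_{uv}=\sum_{\nu\cdot\ba=p^su-v}
\rho_s^{\kappa_I}\frac{\prod_jh(\nu_j)}{h(p^s-1)^{\kappa_I}}\cdot
\frac{(p^s-1)!^{\kappa_I}}{\nu!}\Lambda^\nu.
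\end{equation}

\begin{lemma}\label{hrho}
For $i,s\geq0$ one has $h(i)\equiv1\pmod p$ and
\[ h(i+p^s)\equiv h(i)h(p^s),\qquad\rho_{s+1}\equiv\rho_s\pmod{p^{s+1}}. \]
\end{lemma}

\begin{proof}
For $h$ we use a standard orbit count. Give a cycle of length $p^k$ the value
$\epsilon_k$, any other cycle the value $0$, and a permutation the product of
the values of its cycles. By the exponential formula, $h(i)$ is the sum of the
values of the permutations of $i$ letters. Every permutation except the
identity has value divisible by $p$, so $h(i)\equiv1\pmod p$.

Now consider permutations of a disjoint union $A\cup A'$ with $\#A=i$ and
$\#A'=p^s$. Those preserving $A$ contribute $h(i)h(p^s)$. Let $\Z/p^s\Z$ fix
$A$ pointwise and rotate $A'$. It acts by conjugation on the remaining
permutations, and it acts freely because each of them sends some letter of $A$
into $A'$. Each orbit thus contributes a multiple of $p^{s+1}$.

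For $\rho_s$ we repeat Section 4 in one variable, with $q=p$, $F=z$, $\cM=\N$,
$|u|=u$, and $I=S$. Then $\kappa_I=1$, $U^I_{\min}=\{1\}$, and $B'_s=\rho_s$ by
\eqref{Ms}. The sum of $\theta(1)^{\Tr z}$ over $\F_{p^k}$ vanishes, so
\[ 0=p^k+(p^k-1)\sum_{u\geq1}\Theta_{k,(p^k-1)u}=p^k+(p^k-1)p^k\Tr(M^k). \]
Therefore $\det(1-tM)=\prod_{i\geq0}(1-p^it)\sim1-t$. By
Proposition~\ref{schur}, $(1-t)\sum_s\rho_st^s\in1+pt\,\Z_p[[pt]]$, which is the
assertion.
\end{proof}

Since $\rho_0=1$, all $\rho_s$ are $\equiv1\pmod p$. The function
$m\mapsto\rho_{\ord_pm}$ is contracting, for if $m\equiv m'\pmod{p^s}$, then
$\ord_pm$ and $\ord_pm'$ are either equal or both $\geq s$. By
Lemmas~\ref{balance} and \ref{hrho}, the functions
\[ g_v(\nu,m)=\big(\rho_{\ord_pm}/h(m-1)\big)^{\kappa_I}\prod_jh(\nu_j) \]
on $H_v$ are contracting and $\equiv1\pmod p$. Equation~\eqref{Bprime} says that
$\bB'=\bB[g]$. Corollary~\ref{perturb}, Equation~\eqref{N2}, and
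Proposition~\ref{schur} now give
\[ \det\big(1-tM^I_a(\hat\lambda)\big)\sim\cN_\lambda(\bB)^{-1}=D^I_\lambda(t). \]
By Lemma~\ref{extremal}, the factors of \eqref{L} with $I$ not extremal are
$\sim1$. Theorem~\ref{main} therefore follows from \eqref{LP}.

\section{The case $d\mid n$}

We first prove a criterion for the absence of poles, valid for all $r$ and
$\delta$. Write $d\log z_I=\bigwedge_{i\in I}dz_i/z_i$. Let $K$ be the $p$-adic
completion of the free $W$-module on the forms $z^u\,d\log z_I$, for
$I\subseteq S$ and $u\in U^I$, graded by $\#I$. Define the {\it level\/} of
such a form to be $|u|+c(I)$. It is at least $\kappa$ by Lemma~\ref{extremal}.
Write $K=K_0\oplus K_1$, where $K_0$ is spanned by the forms of level $\kappa$
and $K_1$ is the closed span of the others. Thus $K_0$ has a basis indexed by
the pairs $(I,u)$ with $I$ extremal and $u\in U^I_{\min}$.

Put $\Lambda=\hat\lambda$ and $H=\prod_j\eta(\hat\lambda_jz^{\ba_j})$. Dwork's
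differential on $K$ is
\[ \nabla=H^{-1}\circ d\circ H=d+\sum_{j=1}^N\sum_{k\geq0}
\epsilon_k(\hat\lambda_jz^{\ba_j})^{p^k}d\log z^{\ba_j}\wedge{}. \]
Modulo $p$ this is $d+dF\wedge{}$. The operator $dF\wedge{}$ preserves the
level, while $d$ lowers it and so kills $K_0$. We obtain a finite-dimensional
complex $\bar K_0=(K_0/pK_0,\,dF\wedge{})$.

Let $\Psi$ send $cz^{pu}\,d\log z_I$ to
$\sigma^{-1}(c)\varpi^{|u|}z^u\,d\log z_I$ and kill the terms whose exponent is
not divisible by $p$. On forms of degree $j$ put
$\phi(\xi)=p^{\#S-j-\kappa}\Psi(E\xi)$. From
$\eta(t)=\AH(t)\eta(t^p/\varpi)$ we get $\Psi(E\xi)=H^{-1}\Psi(H\xi)$. Together
with $\Psi\circ d=p\,d\circ\Psi$, this shows that $\phi$ commutes with
$\nabla$. On the multiples of $d\log z_I$, the map $\phi$ is
$\sigma^{-1}\circ p^{\kappa_I+c(I)-\kappa}M^I(\hat\lambda)$. Consequently
\begin{equation}\label{shape}
\nabla K_0\subseteq K_0+pK,\qquad\phi K\subseteq K_0+pK,
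\end{equation}
and by \eqref{L}
\begin{equation}\label{LK}
\cL(t)=\prod_j\det\big(1-t\phi^a\mid K^j[1/p]\big)^{(-1)^{\#S-j}}.
\end{equation}

\begin{proposition}\label{nopoles}
If $H^j(\bar K_0)=0$ for $j<\#S$, then $\cL(t)$ has no pole in the disk
$|qt|<1$.
\end{proposition}

\begin{proof}
The operator $\phi^a$ is completely continuous. By Serre's Riesz theory
\cite[Section~7]{Se}, its generalized eigenspaces for the eigenvalues with
$\ord_q<1$ form a finite-dimensional, $\phi$-stable direct summand $V$ of the
complex $K[1/p]$. The complementary summand contributes no zeros or poles to
\eqref{LK} in the disk. So it suffices to show that $H^j(V)=0$ for $j<\#S$.

Suppose not. Regard $\phi$ as $\Q_p$-linear, and let $\alpha$ be an eigenvalue
of $\phi$ on such an $H^j(V)$. Then $0\leq\ord_p\alpha<1$. Tensor everything
over $\Z_p$ with the ring of integers of $\Q_p(\alpha)$, and let $\pi$ be a
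uniformizer of that ring. Put
\[ K'=K_0+\alpha K=K_0\oplus\alpha K_1. \]
Then $pK\subseteq\pi K'$. By \eqref{shape}, $K'$ is a complex and
$\phi-\alpha:K\to K'$ is a map of complexes. Let ${\mathcal C}$ be its shifted
cone, with ${\mathcal C}^j=K^j\oplus(K')^{j-1}$.

The images of $K_0$ in $K/\pi K$ and in $K'/\pi K'$ are subcomplexes, each
obtained from $\bar K_0$ by extension of scalars, and $\phi-\alpha$ maps the
first into the second. On the quotients by these subcomplexes, $\phi$ induces
zero and $\alpha$ induces an isomorphism. Hence
${\mathcal C}/\pi{\mathcal C}$ is quasi-isomorphic to the shifted cone of a map
between two complexes that are exact in degrees $<\#S$. It is therefore exact
in those degrees. Since ${\mathcal C}$ is complete and torsion-free, successive
approximation shows that ${\mathcal C}$ is exact there as well. Thus
$\phi-\alpha$ is injective on $H^j(K[1/p])$ for $j<\#S$, contrary to the choice
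of~$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
We have $R_\lambda(q^{-\mu}t)\sim1$ exactly when $P_\lambda(q^{-\mu}t)$ has no
pole in $|qt|<1$. Part (a) thus follows from Theorem~\ref{main},
Lemma~\ref{extremal}, and the convergence of $D^S_\lambda$.

Suppose that $d\mid n$, so $n=\mu d$ and $\kappa=\mu+1$. In case (c) we have
$Z(X_\lambda,t)=Z(X',qt)/(1-t)$, hence $P_\lambda(t)=P_{X'}(qt)^{-1}$. The
Ax-Katz exponent of $X'$ is $\mu-1$ and $d\nmid n-1$, so (c) follows from (a).

In case (b), by Theorem~\ref{main} and \eqref{LP}, we need only show that
$\cL(t)$ has no pole in the disk. Write $f=f_1$ and $y=y_1$. By
Lemma~\ref{extremal} the complex $\bar K_0$ has two terms, and its differential
is given on a basis by
\[ y^{\mu-1}dx_0\cdots\widehat{dx_i}\cdots dx_n\,dy\longmapsto
\pm y^\mu\frac{\partial f}{\partial x_i}\,dx_0\cdots dx_n\,dy
\qquad(0\leq i\leq n). \]
If the partial derivatives of $f$ are linearly independent,
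Proposition~\ref{nopoles} applies.

If they are dependent, a linear change of coordinates makes
$\partial f/\partial x_0=0$. Since $X_\lambda$ is not a cone, $x_0$ still occurs
in $f$. Hence
\[ f=\tilde f(x_0^\delta,x_1,\dots,x_n),\qquad
\partial\tilde f/\partial x_0\neq0, \]
for some power $\delta$ of $p$ with $2\leq\delta\leq d$. The polynomial
$\tilde f$ is homogeneous of degree $d$ when $x_0$ has degree $\delta$. It has
the same numbers $n_k$ as $f$, and the same $\kappa$, because
$\lceil(n+\delta)/d\rceil=\mu+1$. So it has the same function $\cL(t)$. For
$\tilde f$, however, we have $\kappa_{S\setminus\{n+1\}}=\kappa$ and
\[ \kappa_{S\setminus\{i\}}=\lceil(n-1+\delta)/d\rceil=\kappa
\qquad(1\leq i\leq n). \]
Its only extremal sets are therefore $S$ and $S\setminus\{0\}$. The first term
of its complex $\bar K_0$ is spanned by $y^{\mu-1}dx_1\cdots dx_n\,dy$, whose
image is nonzero because $\partial\tilde f/\partial x_0\neq0$.
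Proposition~\ref{nopoles} applies to $\tilde f$, which completes the proof.
\end{proof}

\section{The higher Hasse-Witt operation}

We now work in characteristic $p$, with $\delta=1$ and $X$ as in
Theorem~\ref{katz}. The comparison of the twisted de Rham complex of $F$ with
the de Rham complex of $X$ is known in characteristic zero \cite{AS5,DMSS}.
Passing in characteristic $p$ from $d+dF\wedge{}$ to a Koszul differential is in
the spirit of Ogus and Vologodsky \cite{OV}. We need explicit maps, valid for
all $p$, so we give the constructions in full.

Let ${\mathbb V}$ be the total space of $\bigoplus_k\cO_{\PP^n}(-d_k)$. It has
dimension $n+r$, and $F$ is a function on it. Over $x_i\neq0$ it has the
monomial coordinates $x_l/x_i$ and $y_kx_i^{d_k}$; in such a chart we set
$x_i=1$. Let $\Omega^j$ be the direct image of $\Omega^j_{\mathbb V}$ on
$\PP^n$, and let $\Omega^j_w$ be its part of weight $w$, where $y_k$ and $dy_k$
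have weight~$1$. Define complexes of sheaves
\[ \cT=(\Omega^\bullet,\,d+dF\wedge{}),\qquad
\cT_i=(\Omega^\bullet_{\bullet-r-i},\,dF\wedge{})\quad(i\in\Z). \]
The sums $\bigoplus_{i'\geq i}\cT_{i'}$ form an exhaustive decreasing filtration
of $\cT$. It vanishes for large $i$ and has graded pieces $\cT_i$.

\begin{lemma}\label{thom}
There is a filtered isomorphism $\cT\simeq\Omega_X^\bullet[-2r]$ in the derived
category, inducing $\cT_i\simeq\Omega^i_X[-2r-i]$. Locally it sends
$\zeta\wedge\vartheta$ to $\zeta|_X$, where $\zeta$ is a form on $\PP^n$ and
$\vartheta=df_1\wedge dy_1\wedge\cdots\wedge df_r\wedge dy_r$.
\end{lemma}

\begin{proof}
We have $dF=\sum_k(y_k\,df_k+f_k\,dy_k)$, so $\bigoplus_i\cT_i$ is exact away
from $X$. Near $X$, the forms $df_k,dy_k$ are part of a basis of $\Omega^1$ and
the functions $y_k,f_k$ form a regular sequence. Hence
$\zeta\mapsto\zeta\wedge\vartheta$ identifies $\Omega_X^i$ with
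$\cH^{2r+i}(\cT_i)$, and the other cohomology sheaves of $\cT_i$ vanish.
Replacing $(f_k,y_k)$ by $(cf_k,y_k/c)$ for a unit $c$ adds
$d\log c\wedge d(y_kf_k)$ to $df_k\wedge dy_k$. This changes $\vartheta$ by a
multiple of $dF$, so the identifications glue.

Let ${\mathcal Z}\subseteq\cT$ be the subcomplex spanned by the forms of weight
$<r$ and the forms of weight $r$ killed by $dF\wedge{}$. Taking the class of the
part of weight $r$ defines ${\mathcal Z}\to\Omega^\bullet_X[-2r]$, which is a
map of complexes because $d\vartheta=0$. On graded pieces, the maps
$\cT\leftarrow{\mathcal Z}\to\Omega_X^\bullet[-2r]$ are the quasi-isomorphisms
$\cT_i\leftarrow\tau_{\leq2r+i}\cT_i\to\Omega_X^i[-2r-i]$.
\end{proof}

Let $\iota$ be contraction with
$\sum_ix_i\partial/\partial x_i-\sum_kd_ky_k\partial/\partial y_k$. For
$u\in U^S$, the form $\xi_u=\iota(z^u\,d\log z_S)$ is a global section of
$\Omega^{n+r}_{|u|}$, the last term of $\cT_i$ for $i=n-|u|$. It defines a class
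\[ \omega_u\in H^{n+r}(\PP^n,\cT_i)=H^{e-i}(X,\Omega_X^i). \]
Let $J_w$ be the part of weight $w$ of the top cohomology of
$(K/pK,\,dF\wedge{})$.

\begin{lemma}\label{jac}
For $e/2\leq i\leq e$, the rule $z^u\,d\log z_S\mapsto\omega_u$ defines an
injection $J_{n-i}\to H^{e-i}(X,\Omega^i_X)$. It is bijective if $2i>e$. If
$2i=e$, its image is a hyperplane orthogonal to the $i$-th power of the
hyperplane class.
\end{lemma}

\begin{proof}
Let $\cT_i^+\subseteq\cT_i$ be the part of positive weight. Its terms are
successive extensions of sheaves $\Omega^l_{\PP^n}(m)$ with $m>0$, which have no
higher cohomology \cite[Th\'eor\`eme~1.1]{De}. Its hypercohomology is thus
computed by global sections. The global forms on ${\mathbb V}$ are the elements
of $K/pK$ killed by $\iota$. Since $x_0,\dots,x_n$ is a regular sequence, the
Koszul complex of $\iota$ is exact in degrees $>r$. As $n\geq2$, the map $\iota$
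is bijective onto the global $(n+r)$-forms and surjective onto the global
$(n+r-1)$-forms. It anticommutes with $dF\wedge{}$, so
$H^{n+r}(\cT_i^+)=J_{n-i}$.

The quotient $\cT_i/\cT_i^+$ is $\Omega_{\PP^n}^{r+i}[-r-i]$. Its
hypercohomology is one-dimensional and lies in degree $n+r+(2i-e)$. The long
exact sequence gives everything but the orthogonality. For that, note that when
$2i=e$, a class in $H^i(\PP^n,\Omega^i_{\PP^n})$ multiplies
$H^{n+r}(\cT_i^+)$ into $H^{n+r+e}(\cT_e^+)=0$.
\end{proof}

We have $J_w=0$ for $w<\kappa$. With Serre duality, this gives the vanishing
stated in the Introduction. Also $J_\kappa=H^{\#S}(\bar K_0)$, so
Lemmas~\ref{jac} and~\ref{extremal} give the assertions of Theorem~\ref{katz}
on spanning and independence. (If $r=1$, $d\nmid n$, and $d\geq3$, then
$\mu\leq e/3$.) It remains to compute the Cartier isomorphism.

A form on a chart of ${\mathbb V}$ is a sum of terms $cz^w\chi$, where $\chi$ is
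a product of logarithmic differentials of coordinates. Put
\[ \cF(cz^w\chi)=c^pz^{pw}\chi,\qquad
\psi(cz^w\chi)=\begin{cases}c^{1/p}z^{w/p}\chi&\text{if $p\mid w$,}\\
0&\text{otherwise.}\end{cases} \]
These maps are respectively $p$-linear and $p^{-1}$-linear, and are independent
of the chart, so they are maps of sheaves. The map $\cF$ induces the inverse
Cartier isomorphism, while $\psi\circ d=0$ and
$\psi(\cF\zeta\wedge\xi)=\zeta\wedge\psi\xi$. In particular, $\psi$ agrees with
the Cartier operator on closed forms.

Reduce $E$ modulo $p$ and put $\Lambda=\lambda$. Let $\varepsilon$ be
multiplication by $(-1)^w$ in weight $w$, and define
\[ \Phi(\xi)=\varepsilon\psi(E\xi),\qquad
\beta=-\varepsilon\sum_{k\geq0}\cF^k(dF). \]
Then $\beta$ is $dF$ plus terms of higher weight. From the definition of $\AH$
we have $dE=E\sum_{k\geq0}\cF^k(dF)$. Hence
\[ 0=\psi\,d(E\xi)=\psi\big(E(d\xi+dF\wedge\xi)\big)
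+\sum_{k\geq0}\cF^k(dF)\wedge\psi(E\xi). \]
So $\Phi$ is a map of complexes from $\cT$ to
\[ \cT'=\Big(\prod_i\cT_i\Big/\prod_{i<0}\cT_i,\ \beta\wedge{}\Big). \]
The subcomplexes $\cT'_{\leq i}=\bigoplus_{0\leq i'\leq i}\cT_{i'}$ form a
finite increasing filtration of $\cT'$ with graded pieces $\cT_i$. By
Lemma~\ref{thom}, $\cT'_{\leq i}$ has cohomology sheaves only in degrees
$\leq2r+i$, and $\cT'/\cT'_{\leq i}$ only in degrees $>2r+i$. Thus
$\cT'_{\leq i}\simeq\tau_{\leq2r+i}\cT'$ and $\cH^{2r+i}(\cT')=\Omega^i_X$.

\begin{proposition}\label{cartier}
For every $i$, the map $\cH^i(\Omega_X^\bullet)\to\Omega^i_X$ induced by $\Phi$
is the Cartier isomorphism. Hence $\Phi$ is a quasi-isomorphism carrying the
conjugate filtration to the filtration by the $\cT'_{\leq i}$.
\end{proposition}

\begin{proof}
Every term of $E\vartheta$ has positive degree in each $y_k$, counting $dy_k$.
So $\psi(E\vartheta)$ has only terms of weight $\geq r$, and those of weight $r$
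come from the part of $E$ of degree $p-1$ in each $y_k$. Since $\AH(t)$ agrees
with $\exp t$ in degrees $<p$, that part is $\prod_k\big((y_kf_k)^{p-1}/(p-1)!\big)$.
The Cartier operator sends $\prod_k(y_kf_k)^{p-1}\vartheta$ to $\vartheta$. By
Wilson's theorem, $\Phi(\vartheta)$ is therefore $\vartheta$ plus terms of
higher weight.

Let $\zeta$ be a local $i$-form on $\PP^n$. By Lemma~\ref{thom}, the inverse
Cartier image of $\zeta|_X$ is represented in $\cT$ by
$\cF\zeta\wedge\vartheta$. The form
$\Phi(\cF\zeta\wedge\vartheta)=\zeta\wedge\Phi(\vartheta)$ lies in
$\cT'_{\leq i}$ and has image $\zeta\wedge\vartheta$ in $\cT_i$. Its class is
$\zeta|_X$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{katz}]
Consider the $p^{-1}$-linear composite
\begin{multline*}
{\mathcal V}:H^\mu(X,\Omega_X^{e-\mu})\hookrightarrow H^e_{\rm dR}(X)\\
\twoheadrightarrow H^\mu(X,\cH^{e-\mu}(\Omega^\bullet_X))
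\xrightarrow{\ \sim\ }H^\mu(X,\Omega_X^{e-\mu}).
\end{multline*}
For $v\in U^S_{\min}$, the image of $\omega_v$ in
$H^e_{\rm dR}(X)=H^{n+r}(\cT)$ is the class of $\xi_v$. We have
\[ \Phi(\xi_v)=\sum_{u\in U^S}(-1)^{|u|}E_{pu-v}(\lambda)^{1/p}\,\xi_u. \]
All terms have weight $\geq\kappa$, so this form lies in $\cT'_{\leq e-\mu}$,
and its image in $\cT_{e-\mu}$ is the sum over $u\in U^S_{\min}$. For these $u$,
Lemma~\ref{landau} and Wilson's theorem give
$(-1)^\kappa E_{pu-v}(\lambda)=B^S_p(\lambda)_{uv}$. By
Proposition~\ref{cartier},
\[ {\mathcal V}(\omega_v)=
\sum_{u\in U^S_{\min}}B^S_p(\lambda)_{uv}^{1/p}\,\omega_u. \]
Finally, take the product in $H^{2e}_{\rm dR}(X)$ of the inverse Cartier image
of $c$ with $\omega_v$. Both spectral sequences are multiplicative. Computed
with the Hodge filtration, the trace of this product is
$\langle\HW(c),\omega_v\rangle$. Computed with the conjugate filtration, it is
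$\langle c,{\mathcal V}(\omega_v)\rangle^p$, since the inverse Cartier
isomorphism on $H^e(X,\Omega_X^e)$ raises traces to the $p$-th power. Equating
the two gives the formula of the theorem.
\end{proof}

\end{document}
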